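\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Harnack inequality]{\bf A short proof of the Harnack
inequality for a L\'evy process with small jumps of high intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mimica proved the scale invariant Harnack inequality and H\"older estimates for
the L\'evy process in $\R^d$, $d\geq 3$, whose exponent is
$|\xi|^2/\ln(1+|\xi|^2)-1$. We obtain both results by writing a harmonic
function as the Green potential of a single measure. The proof needs no
capacities, no iteration and no estimates of the L\'evy density. It works for all
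radii and gives the H\"older exponent $1$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout this note $d\geq 3$, and $X=(X_t,\P_x)$ is the $\R^d$-valued L\'evy
process determined by
\[
 \E_0\, e^{i\xi\cdot X_t}=e^{-t\Phi(\xi)},\qquad
 \Phi(\xi)=\frac{|\xi|^2}{\ln(1+|\xi|^2)}-1 .
\]
It has no Gaussian part, but it makes more small jumps than any stable process.
Mimica \cite{Mi2} showed that its harmonic functions satisfy the scale invariant
Harnack inequality and uniform H\"older estimates. Our purpose is to give a short
proof of these two theorems.

The proof in \cite{Mi2} begins with the asymptotics of the L\'evy density and of
the Green function. From these it derives a comparison of Poisson kernels and a
Krylov--Safonov type estimate in terms of capacity. The Harnack inequality then
follows by the iteration of Bass and Levin \cite{BL}, and the H\"older estimate by
a separate induction over scales. The same scheme underlies the extensions by
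Grzywny \cite{Gr} to isotropic unimodal processes and by Hansen and Netuka
\cite{HN} to Hunt processes with a Green function. Kim and Mimica \cite{KM} and
Grzywny and Kwa\'snicki \cite{GK} reach Harnack inequalities through estimates
near the boundary instead, under scaling conditions which exclude $X$. Kulczycki
and Ryznar \cite{KR} prove gradient estimates, taking the Harnack inequality as
an input.

Our main ingredient is the following representation
(cf.\ Proposition \ref{prop:rep}). If $h\geq 0$ is harmonic in $B(0,6r)$, then
\[
 h(x)=\int G_{B(0,5r)}(v,x)\,\mu(dv),\qquad |x|<r,
\]
where $G_{B(0,5r)}$ is the Green function of the ball and $\mu$ is a measure on
$\overline{B(0,2r)}$. Because the L\'evy density is radially non-increasing, $\mu$
cannot concentrate near the pole $x$. Hence every value of $h$ in $B(0,r)$ is
comparable to one number, the total mass of $\mu$ times the Green function at
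distance $r$.

Representing $h$ as a potential is the classical idea of balayage; see \cite{AGR}
for an account of its use for the simple random walk. For jump processes it was
used by Barlow, Bass, Chen and Kassmann \cite[Section 5]{BBCK} and by Barlow, Bass
and Kumagai \cite[Section 3]{BBK} to deduce parabolic Harnack inequalities from
heat kernel bounds. The argument of \cite{BBK} is the closest to ours, and
inequality \eqref{eq:ujs} below is a form of their condition UJS. The way in which
monotonicity yields such an inequality is also known; see \cite[Lemma 2.7]{Mi1},
\cite{Gr} and \cite[Section 7]{HN}. What we add is an elliptic version of the
argument, in which $\mu$ is written down directly from the Ikeda--Watanabe
formula. It requires no heat kernel bounds, and its only quantitative input is the
elementary Lemma \ref{lem:g}.

For an open set $V$ put $\tau_V=\inf\{t>0: X_t\notin V\}$. A Borel function
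$h\colon\R^d\to\R$, non-negative or bounded, is called \emph{harmonic} in an open
set $\Omega$ if
\[
 h(x)=\E_x\,h(X_{\tau_V}),\qquad x\in V,
\]
for each bounded open set $V$ with $\overline V\subset\Omega$. We write $B(x,r)$
for open balls and $|F|$ for the Lebesgue measure of a set $F$.

\begin{Thm}[Harnack inequality]\label{tm:harnack}
There is a constant $L_1=L_1(d)$ with the following property. If $x_0\in\R^d$,
$r>0$ and $h\colon\R^d\to[0,\infty)$ is harmonic in $B(x_0,6r)$, then
\[
 h(x)\leq L_1\,h(y),\qquad x,y\in B(x_0,r).
\]
\end{Thm}

\begin{Thm}[Lipschitz continuity]\label{tm:lip}
There is a constant $L_2=L_2(d)$ with the following property. If $x_0\in\R^d$,
$r>0$ and $h\colon\R^d\to\R$ is bounded and harmonic in $B(x_0,r)$, then
\[
 |h(x)-h(y)|\leq L_2\,\|h\|_\infty\,\frac{|x-y|}{r},\qquad x,y\in B(x_0,r/4).
\]
\end{Thm}

These statements contain Theorems 1.1 and 1.2 of \cite{Mi2}, where $r$ is small,
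$h$ is bounded and the H\"older exponent is not specified. The Harnack inequality
for all radii is already in \cite{Gr}, and the exponent $1$ for $r\leq 1$ follows
from \cite{KR}, so the contribution of this note is the proof.

Section \ref{sect:prep} contains the estimate of the Green function and the
representation. Theorem \ref{tm:harnack} is deduced in Section \ref{sect:hi} and
Theorem \ref{tm:lip} in Section \ref{sect:reg}.

\section{Preparatory results}\label{sect:prep}

The letter $c$ denotes positive constants which depend only on $d$ and may change
at each occurrence. The relation $a\asymp b$ means $c^{-1}b\leq a\leq cb$.

The formula
\[
 \phi(\lambda):=\frac{\lambda}{\ln(1+\lambda)}-1
 =\int_0^1\bigl((1+\lambda)^\alpha-1\bigr)\,d\alpha
\]
shows that $\phi$ is a Bernstein function with $\phi(0+)=0$. It is therefore the
Laplace exponent of a subordinator $S$, and $X$ is a Brownian motion subordinated
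by $S$. Let $p_t(s)=(4\pi t)^{-d/2}e^{-s^2/4t}$. The L\'evy measure of $X$ is
$j(|y|)\,dy$, where $j(s)$ is the integral of $t\mapsto p_t(s)$ against the L\'evy
measure of $S$ (cf.\ \cite[Theorem 30.1]{Sa}). In particular, \emph{$j$ is
non-increasing}.

Let $U=\int_0^\infty\P(S_u\in\cdot)\,du$ be the potential measure of $S$. Its
Laplace transform is $1/\phi$, so it has no atom at $0$. The Green function of $X$
is $g(|x-y|)$, where
\[
 g(s)=\int_{(0,\infty)}p_t(s)\,U(dt).
\]

We estimate $g$ in terms of the decreasing function $\ell(s)=\ln(e+1/s)$. It
satisfies $\ell(s^2)\asymp\ell(s)$ and
\begin{equation}\label{eq:ell}
 \ell(\varepsilon r)\leq\Bigl(1+\ln\frac1\varepsilon\Bigr)\ell(r)
 \quad(0<\varepsilon\leq1),\qquad\quad
 \int_0^r\ell(s)\,ds\leq 2r\,\ell(r).
\end{equation}
The second inequality follows by integrating the first in $\varepsilon$.

\begin{Lem}\label{lem:g}
For all $s>0$ we have $-g'(s)\asymp s^{1-d}\ell(s)$ and
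$g(s)\leq c\,s^{2-d}\ell(s)$.
\end{Lem}

\begin{proof}
We first recall the standard estimate of $U(t):=U([0,t])$
(cf.\ \cite[Proposition III.1]{Be}). The strong Markov property of $S$ at its
entrance into $[a,\infty)$ gives $U([a,a+t])\leq U(t)$ for $a\geq0$. Hence
\[
 e^{-1}U(t)\leq\int e^{-u/t}\,U(du)\leq\sum_{n\geq0}e^{-n}\,U(t).
\]
The middle term equals $1/\phi(1/t)$. Since $\phi(\lambda)\sim\lambda/2$ at $0$
and $\phi(\lambda)\sim\lambda/\ln\lambda$ at $\infty$, we get
$U(t)\asymp t\,\ell(t)$. By \eqref{eq:ell} we can fix $\varepsilon\in(0,1)$ such
that $U(\varepsilon t)\leq U(t)/2$ for all $t>0$.

Next, $-p_t'(s)=s^{-d-1}q(t/s^2)$, where $q(t)=p_t(1)/(2t)$ satisfies
\[
 c^{-1}1_{(\varepsilon,1]}(t)\leq q(t)\leq c\,(1+t)^{-2}.
\]
Consequently
\[
 \frac{U(s^2)}{2c}\leq\int q(t/s^2)\,U(dt)\leq c\sum_{n\geq0}(1+n)^{-2}\,U(s^2),
\]
and so $\gamma(s):=\int -p_t'(s)\,U(dt)\asymp s^{1-d}\ell(s)$. The function
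$\gamma$ is continuous by dominated convergence, and
$g(s)=\int_s^\infty\gamma(u)\,du$ by Tonelli's theorem. Both claims follow,
because $\ell$ is decreasing and $d\geq3$.
\end{proof}

We now recall three general facts about a bounded open set $V$. The Green
function of $V$,
\begin{equation}\label{eq:hunt}
 G_V(x,y)=g(|x-y|)-\E_x\,g(|X_{\tau_V}-y|)\geq0,
\end{equation}
is the density in $y$ of the expected occupation measure up to time $\tau_V$. It
is symmetric in $x,y\in\R^d$ (cf.\ \cite[Theorem VI.1.16]{BG}), and thus it
vanishes if either point is outside $\overline V$. Secondly, the Ikeda--Watanabe
formula \cite[Theorem 1]{IW} states that
\begin{equation}\label{eq:iw}
 \P_x(X_{\tau_V}\in F)=\int_F\int_V G_V(x,y)\,j(|y-z|)\,dy\,dz
\end{equation}
for $x\in V$ and Borel sets $F\subset\R^d\setminus\overline V$. Finally, $X$ is
rotationally invariant, has no Gaussian part and has infinite L\'evy measure. For
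every such process (cf.\ \cite{Sz}),
\begin{equation}\label{eq:sz}
 \P_x(X_{\tau_V}\in\partial V)=0\quad\text{if $V$ is a ball and $x\in V$.}
\end{equation}
The last fact is only a convenience; see Remark \ref{rem:sz}.

Given $r>0$, we set
\[
 A=B(0,2r),\qquad D=B(0,5r),\qquad W=D\setminus\overline A .
\]
If $|x|<r$ and $v\in\overline A$, then $|v-x|\leq3r$ and $|X_{\tau_D}-x|\geq4r$.
Therefore \eqref{eq:hunt}, Lemma \ref{lem:g} and \eqref{eq:ell} give
\begin{equation}\label{eq:GD}
 g(|v-x|)\geq G_D(v,x)\geq g(3r)-g(4r)\geq c^{-1}r^{2-d}\ell(r).
\end{equation}

\begin{Prop}\label{prop:rep}
Let $h\colon\R^d\to[0,\infty)$ be harmonic in $B(0,6r)$. Then there is a measure
$\mu$ on $\overline A$, of finite total mass $m$, such that
\begin{itemize}
\item[(a)] $h(x)=\int G_D(v,x)\,\mu(dv)$ for all $x\in B(0,r)$;
\item[(b)] on $B(0,3r/2)$ the measure $\mu$ has a density bounded by
$m/|B(0,r/4)|$.
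\end{itemize}
\end{Prop}

\begin{proof}
(a) Let $|x|<r$. Harmonicity, \eqref{eq:iw}, \eqref{eq:sz} and the symmetry of
$G_D$ yield
\begin{equation}\label{eq:poisson}
 h(x)=\int_DG_D(v,x)\,k(v)\,dv,\qquad
 k(v)=\int_{D^c}j(|v-z|)\,h(z)\,dz .
\end{equation}
We sweep the part of $k(v)\,dv$ which lies in $W$ onto $\overline A$. Let
$v\in W$. Since $x\notin\overline W$, we have $G_W(v,x)=0$, that is,
$g(|v-x|)=\E_v\,g(|X_{\tau_W}-x|)$. Thus
\begin{align*}
 G_D(v,x)&=\E_v\bigl[g(|X_{\tau_W}-x|)-g(|X_{\tau_D}-x|)\bigr]\\
 &=\E_v\bigl[G_D(X_{\tau_W},x);\,X_{\tau_W}\in\overline A\,\bigr].
\end{align*}
In the second line we used the strong Markov property and the fact that
$\tau_W=\tau_D$ unless $X_{\tau_W}\in\overline A$. Inserting this into
\eqref{eq:poisson}, we obtain (a) with
\[
 \mu(F)=\int_Fk(v)\,dv+\int_Wk(v)\,\P_v(X_{\tau_W}\in F)\,dv,
 \qquad F\subset\overline A .
\]
The mass $m$ is finite by \eqref{eq:GD}, because $h(0)<\infty$.

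(b) The open ball $A$ is disjoint from $\overline W$. So \eqref{eq:iw} with $V=W$
shows that on $A$ the measure $\mu$ has the density
\[
 f(u)=\int_{A^c}j(|u-z|)\,w(z)\,dz,\qquad
 w(z)=\begin{cases} h(z), & z\in D^c,\\[2pt]
 \int_Wk(v)\,G_W(v,z)\,dv, & z\in W.\end{cases}
\]
All that matters here is that $w\geq0$. Let $|u|<3r/2$ and $z\notin A$. The ball
of radius $r/4$ centered at $u+\frac r4\frac{z-u}{|z-u|}$ lies both in $A$ and in
$B(z,|u-z|)$. As $j$ is non-increasing,
\begin{equation}\label{eq:ujs}
 j(|u-z|)\leq\frac1{|B(0,r/4)|}\int_Aj(|u'-z|)\,du' .
\end{equation}
Integration against $w(z)\,dz$ gives $f(u)\leq\mu(A)/|B(0,r/4)|$.
\end{proof}

\section{Harnack inequality}\label{sect:hi}

\noindent{\bf Proof of Theorem \ref{tm:harnack}.}
By translation invariance we may take $x_0=0$. Let $\mu$ and $m$ be as in
Proposition \ref{prop:rep}, and let $x,y\in B(0,r)$. Part (a) and \eqref{eq:GD}
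give
\begin{equation}\label{eq:lower}
 h(y)\geq c^{-1}m\,r^{2-d}\ell(r).
\end{equation}
For the upper bound we integrate separately outside and inside $B(x,r/2)$. This
ball is contained in $B(0,3r/2)$, where part (b) applies. Using
Lemma \ref{lem:g} and \eqref{eq:ell}, we find
\begin{align*}
 h(x)\leq\int g(|v-x|)\,\mu(dv)
 &\leq m\,g(r/2)+c\,m\,r^{-d}\int_0^{r/2}s\,\ell(s)\,ds\\
 &\leq c\,m\,r^{2-d}\ell(r).
\end{align*}
Together with \eqref{eq:lower} this gives $h(x)\leq c\,h(y)$.
\qed

\section{Regularity}\label{sect:reg}

\begin{Lem}\label{lem:lip}
If $h\colon\R^d\to[0,\infty)$ is harmonic in $B(0,6r)$, then
\[
 |h(x)-h(0)|\leq c\,h(0)\,\frac{|x|}{r},\qquad x\in B(0,r).
\]
\end{Lem}

\begin{proof}
Take $\mu$ and $m$ from Proposition \ref{prop:rep}. The measure
$\nu=\int\P_v(X_{\tau_D}\in\cdot)\,\mu(dv)$ has mass $m$ and is carried by $D^c$.
By part (a) and \eqref{eq:hunt},
\[
 h(y)=\int g(|v-y|)\,(\mu-\nu)(dv),\qquad |y|<r .
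\]
For such $y$, the splitting used in Section \ref{sect:hi} gives
\begin{align*}
 \int|g'(|v-y|)|\,(\mu+\nu)(dv)
 &\leq c\,m\,r^{1-d}\ell(r/2)+c\,m\,r^{-d}\int_0^{r/2}\ell(s)\,ds\\
 &\leq c\,m\,r^{1-d}\ell(r)\leq c\,h(0)/r,
\end{align*}
where the last step is \eqref{eq:lower}. By part (b), the segment from $0$ to $x$
is a null set for $\mu+\nu$. Therefore
\[
 |h(x)-h(0)|\leq|x|\int_0^1\!\!\int|g'(|v-\theta x|)|\,(\mu+\nu)(dv)\,d\theta
 \leq c\,h(0)\,\frac{|x|}{r}.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{tm:lip}.}
If $|x-y|\geq r/8$, the claim holds with the constant $16$. Otherwise, note that
$h+\|h\|_\infty$ takes values in $[0,2\|h\|_\infty]$ and is harmonic in
$B(y,3r/4)$. Move $y$ to the origin and apply Lemma \ref{lem:lip} to this
function, with $r/8$ in place of $r$.
\qed

\begin{Rem}\label{rem:sz}
One can do without \eqref{eq:sz}. Write $\tau=\tau_D$ and
$H=h(X_\tau)1_{\{X_\tau\in\partial D\}}$. Without \eqref{eq:sz}, the formula for
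$h(x)$ in \eqref{eq:poisson} has the additional term $\E_xH$. Put
$k_t(v)=t^{-1}1_W(v)\,\E_v[H;\tau\leq t]$. By the Markov property,
\[
 \int_DG_D(v,x)\,k_t(v)\,dv
 =\E_x\Bigl[\frac Ht\int_{(\tau-t)\vee0}^{\tau}1_W(X_s)\,ds\Bigr]\leq\E_xH .
\]
The L\'evy measure is absolutely continuous, so almost surely no jump lands on
$\partial D$. On $\{H>0\}$ the path is thus continuous at $\tau$ and stays in $W$
just before $\tau$. Hence the middle term tends to $\E_xH$ as $t\to0$, and $h$ is
the pointwise limit in $D$ of the finite potentials
$\int_DG_D(v,\cdot)(k+k_t)(v)\,dv$. The proof of Proposition \ref{prop:rep} uses
nothing about the values of $k$ in $W$ except that they are non-negative, so it
applies to these potentials. The inequalities of Theorem \ref{tm:harnack} and
Lemma \ref{lem:lip} therefore hold for them, and pass to the limit.
\end{Rem}

\end{document}
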